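\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of Freitas' theorem on $x^3+y^3=z^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Freitas' theorem that $x^3+y^3=z^p$ has no solution
in non-zero coprime integers when $p\geq 17$ is a prime congruent to $2$
modulo~$3$.

The original proof rests on a symplectic criterion for elliptic curves whose
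inertia group at~$2$ is $\SL_2(\F_3)$. We replace it by one change of
variables, under which all the relevant Frey curves reduce to $Y^2+Y=X^3$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the generalized Fermat equation of signature
$(3,3,p)$,
\begin{equation}\label{E:fermat}
 x^3+y^3=z^p,
\end{equation}
where $p$ is a prime. An integer solution $(a,b,c)$ is called
\emph{non-trivial} if $abc\neq0$ and \emph{primitive} if $\gcd(a,b,c)=1$.
The modular method studies such a solution through the Frey curve
\[
 E_{a,b}: y^2=x^3+3abx+b^3-a^3,
 \qquad j(E_{a,b})=\frac{2^8\,3^3\,a^3b^3}{(a^3+b^3)^2}.
\]
It stops short of a contradiction because the identity $2^3+1^3=3^2$ produces
a curve of conductor~$72$, namely
\[
 W=E_{2,1}: y^2=x^3+6x-7 .
\]
Kraus \cite{Kraus} proved that $W$ is the only obstacle. Chen and Siksek
\cite[Theorem~1]{CS} then combined his result with quadratic reciprocity.

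\begin{theorem}[Kraus 1998]\label{T:Kraus}
Suppose that \eqref{E:fermat} has a non-trivial primitive solution $(a,b,c)$
for a prime $p\geq17$. After possibly interchanging $a$ and $b$ and changing
all three signs, we have
\[
 a\equiv2 \pmod 4,\qquad b\equiv1\pmod4,\qquad 3\mid c,
\]
and the $\Gal(\Qbar/\Q)$-modules $E_{a,b}[p]$ and $W[p]$ are
isomorphic.\footnote{The isomorphism is what Kraus' level lowering argument
produces, and it is also the starting point of \cite{CS} and \cite{Freitas}.
The choice of signs is recalled in \cite[\S2]{BBF}.}
\end{theorem}

\begin{theorem}[Chen--Siksek 2009]\label{T:CS}
There is no non-trivial primitive solution of \eqref{E:fermat} if the prime
$p\geq17$ satisfies one of
\[
 p\equiv2,3 \pmod 5,\qquad p\equiv17,61\pmod{78},\qquad
 p\equiv51,103,105\pmod{106},
\]
or lies in a certain explicit list of classes modulo $1296$, all congruent to
$1$ modulo~$3$. The primes so described have Dirichlet density
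$28219/44928\approx0.628$.
\end{theorem}

Our purpose is to give a simpler proof of the main theorem of \cite{Freitas}.

\begin{theorem}[Freitas 2016]\label{T:Main}
If $p\geq17$ is a prime with $p\equiv2\pmod3$, then \eqref{E:fermat} has no
non-trivial primitive solution. Together with Theorem~\ref{T:CS}, this rules
out a set of prime exponents of density $2917/3456\approx0.844$.
\end{theorem}

We deduce it from the following local statement. Write $\Q_2^{\un}$ for the
maximal unramified extension of $\Q_2$, put $I_2=\Gal(\Qbar_2/\Q_2^{\un})$,
and let $e_E$ be the Weil pairing on $E[p]$. An isomorphism
$\phi:E[p]\to E'[p]$ is \emph{symplectic} if there is a square
$d\in\F_p^\times$ with $e_{E'}(\phi P,\phi P')=e_E(P,P')^d$ for all
$P,P'\in E[p]$.

\begin{theorem}\label{T:local}
Let $p$ be an odd prime and let $E:y^2=x^3+Ax+B$, where $A,B\in\Z_2$ satisfy
\[
 A\equiv2\pmod4,\qquad B\equiv1\pmod 8 .
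\]
Then $E[p]\simeq W[p]$ as $I_2$-modules, and every isomorphism of
$I_2$-modules between them is symplectic.
\end{theorem}

Section~\ref{S:Main} derives Theorem~\ref{T:Main} from Theorem~\ref{T:local},
which is proved in Section~\ref{S:local}. Apart from Theorem~\ref{T:Kraus},
and Theorem~\ref{T:CS} for the density, only textbook facts about elliptic
curves are used.

\subsection*{Idea behind the proof}
Like Freitas, we follow the symplectic method of Halberstadt and Kraus
\cite{HK} at the primes $2$ and $3$. The prime $2$ forces the isomorphism in
Theorem~\ref{T:Kraus} to be symplectic. A computation of Kraus and Oesterl\'e
\cite{KO} at the prime $3$ then forces $-3$ to be a square modulo~$p$.

The difficulty is at $2$. There Freitas proves a criterion
\cite[Theorem~4]{Freitas} for any two curves with the same inertial field and
inertia group $\SL_2(\F_3)$; the later systematic treatment
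\cite[Table~1]{FK} refers back to his proof for this case. He determines the
normalizer of $\SL_2(\F_3)$ in $\GL_2(\F_p)$, separates two cases according
to $(2/p)$, transfers the question to the $3$-torsion, and settles it with a
formula from \cite{HK} involving the minimal discriminant. To apply the
criterion he uses Kraus' classification of inertia groups.

We need none of these steps, and we do not reprove the general criterion.
Instead we take the classical change of variables that puts $W$ in Deuring
form, by moving a flex to the origin, and apply it \emph{unchanged} to $E$.
The two curves acquire the same good reduction. The action of inertia on that
reduction depends only on the change of variables, so reduction identifies
$E[p]$ with $W[p]$, respecting both inertia and the Weil pairing.

The action of inertia on the reduced curve goes back to Serre and Tate
\cite[\S2]{ST}. Helfgott \cite{Helfgott} used a common change of variables to
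show that sufficiently close curves have isomorphic Tate modules, an instance
of Kisin's local constancy theorem \cite{Kisin}. The passage from one
isomorphism to all of them by means of a non-abelian image is taken from
\cite[Appendice~A]{HK} and \cite{Freitas}. What we add is the observation
that a single substitution reaches every Frey curve allowed by
Theorem~\ref{T:Kraus}, and that it also shows directly that the image of
inertia is non-abelian.

\section{Proof of Theorem~\ref{T:Main}}\label{S:Main}

Suppose that $(a,b,c)$ is a non-trivial primitive solution with $p\geq17$,
normalized as in Theorem~\ref{T:Kraus}, and let $\phi:E_{a,b}[p]\to W[p]$ be
an isomorphism of Galois modules. We will show that $p\equiv1\pmod3$.

We begin at the prime $2$. As $b\equiv1\pmod4$, we have
$\sqrt b\in\Q_2^{\un}$. Replacing $(x,y)$ by $(bx,b\sqrt b\,y)$ shows that
$E_{a,b}$ is isomorphic over $\Q_2^{\un}$ to
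\[
 y^2=x^3+3(a/b)x+1-(a/b)^3 .
\]
Since $a/b\equiv2\pmod4$, Theorem~\ref{T:local} applies to this curve. Hence
$\phi$ raises the Weil pairing to a power $d$ which is a square in
$\F_p^\times$.

At the prime $3$ we use the argument of \cite[Proposition~2]{KO}, which is
short enough to include. The field $F=\Q_3^{\un}(\sqrt3)$ contains every
quadratic extension of $\Q_3$ and all $p$-th roots of elements of
$\Z_3^\times$, but it does not contain $3^{1/p}$. Choose
$\sigma\in\Gal(\Qbar_3/F)$ such that $\zeta=\sigma(3^{1/p})/3^{1/p}$ is a
primitive $p$-th root of unity.

Let $E/\Q_3$ be any elliptic curve with $n=-v_3(j(E))>0$. Over $F$ it is a
Tate curve with parameter $q\in3^n\Z_3^\times$ \cite[Theorem~V.5.3]{Sil2}.
Thus $E[p]=\langle\zeta,q^{1/p}\rangle/q^{\Z}$, and
$e_E(\zeta,q^{1/p})=\zeta$ once the sign convention for the Weil pairing is
suitably fixed \cite[\S8.8]{KM}. The element $\sigma$ multiplies
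$P=\zeta^iq^{k/p}$ by $\zeta^{nk}$, so
\begin{equation}\label{E:tate}
 e_E(\sigma P,P)=\zeta^{nk^2}.
\end{equation}

Since $3\mid c$, we have $3\nmid ab$. The formula for the $j$-invariant gives
$n=2p\,v_3(c)-3$ for $E_{a,b}$ and $n=1$ for $W$. Take
$P=q^{1/p}\in E_{a,b}[p]$ and apply \eqref{E:tate} to both curves. For some
integer $k$ we obtain
\[
 \zeta^{-3d}=e_{E_{a,b}}(\sigma P,P)^d=e_W(\sigma\phi P,\phi P)=\zeta^{k^2}.
\]
So $-3$ is a square modulo $p$, that is, $p\equiv1\pmod3$.

It remains to compute the density. For $p\equiv2\pmod3$, the conditions of
Theorem~\ref{T:CS} say that $p\equiv2,3\pmod5$, or $p\equiv4\pmod{13}$, or
$p\equiv50,51,52\pmod{53}$. Adding the primes $p\equiv 2\pmod 3$ that satisfy
none of these, we get by Dirichlet's theorem the total density
\[
 \frac{28219}{44928}
 +\frac12\cdot\frac24\cdot\frac{11}{12}\cdot\frac{49}{52}
 =\frac{2917}{3456}.
\]
This completes the proof. \qed

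\section{Symplectic isomorphisms from a common reduction}\label{S:local}

Let $v$ be the valuation on $\Qbar_2$ with $v(2)=1$ and let $\fm$ be the
maximal ideal of its valuation ring. A bar denotes reduction modulo $\fm$.
Call a Weierstrass equation over $\Qbar_2$ \emph{good} if its coefficients
are integral and its reduction is smooth. We use two standard facts.
\begin{enumerate}
\item[(R1)] For a good equation and an odd prime $p$, reduction is an
isomorphism on $p$-torsion. It preserves the Weil pairing, the $p$-th roots
of unity being identified with their reductions
\cite[Proposition~VII.3.1]{Sil1}, \cite[\S2.8]{KM}. In particular, non-zero
$p$-torsion points have integral coordinates.
\item[(R2)] A Weierstrass change of variables between two good equations has
integral coefficients \cite[Proposition~VII.1.3(b)]{Sil1}.
\end{enumerate}

Fix a point $Q=(r,t)\in W(\Qbar_2)$ of order $3$, and let
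$y=\ell(x)=s(x-r)+t$ be its tangent line. Since $Q$ is a flex,
\begin{equation}\label{E:flex}
 x^3+6x-7=(x-r)^3+\ell(x)^2 .
\end{equation}
The $3$-division polynomial of $W$ is $3(x^4+12x^2-28x-12)$, so $r$ is
integral and
\[
 r^4=4(3+7r-3r^2).
\]
This shows first that $r\in\fm$, and then that $v(r)=1/2$. From $s^2=3r$ and
$t^2=r^3+6r-7$ we get $s\in\fm$ and $t\equiv1\pmod\fm$. Now fix
$u\in\Qbar_2$ with $u^3=2$ and define a Weierstrass change of variables by
\[
 (X,Y)=T(x,y)=\left(\frac{x-r}{u^2},\ \frac{y-\ell(x)}{u^3}\right).
\]

\begin{lemma}\label{L:reduction}
Let $E$ be any curve as in Theorem~\ref{T:local}, for instance $W$, and let
$p$ be an odd prime.
\begin{enumerate}
\item[(a)] The map $T$ takes $E$ to a good equation with reduction
$C:Y^2+Y=X^3$. Hence $\pi_E(P)=\overline{T(P)}$ defines an isomorphism
$\pi_E:E[p]\to C[p]$ preserving the Weil pairing.
\item[(b)] For each $\sigma\in I_2$ there is an affine map $\gamma_\sigma$ of
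the plane over $\Fbar_2$, independent of~$E$, such that
$\pi_E(\sigma P)=\gamma_\sigma(\pi_E(P))$ for all non-zero $P\in E[p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{E:flex}, the equation of $E$ can be written as
\[
 y^2-\ell(x)^2=(x-r)^3+(A-6)x+(B+7).
\]
Substituting $x=u^2X+r$ and $y=2Y+\ell(x)$ and dividing by $4$, we find
\[
 Y^2+(su^2X+t)\,Y=X^3+\frac{A-6}{4}\,(u^2X+r)+\frac{B+7}{4}.
\]
Here $(A-6)/4\in\Z_2$ and $(B+7)/4\in2\Z_2$, while $r,s,u\in\fm$ and
$\bar t=1$. So the equation is integral and reduces to the smooth curve $C$.
The rest is (R1).

(b) Let $T^\sigma$ be obtained by applying $\sigma$ to the coefficients of
$T$, and put $S_\sigma=T\circ(T^\sigma)^{-1}$. This change of variables does
not involve $E$. It takes the good equation $T^\sigma(W)=\sigma(T(W))$ to the
good equation $T(W)$, so it has integral coefficients by (R2). Let
$\gamma_\sigma$ be its reduction. For non-zero $P\in E[p]$ we have
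\[
 T(\sigma P)=S_\sigma\bigl(T^\sigma(\sigma P)\bigr)
            =S_\sigma\bigl(\sigma(T(P))\bigr).
\]
As $\sigma$ acts trivially on the residue field, reducing this identity
gives~(b).
\end{proof}

We need one more fact, which concerns only the curve $W$. Its proof is in
Section~\ref{S:inertia}.

\begin{lemma}\label{L:inertia}
For every odd prime $p$, the image of $I_2$ in $\GL(W[p])$ is non-abelian.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:local}]
By Lemma~\ref{L:reduction}, the map $\phi_0=\pi_W^{-1}\circ\pi_E$ is an
isomorphism of $I_2$-modules $E[p]\to W[p]$ preserving the Weil pairing. Let
$\phi:E[p]\to W[p]$ be any isomorphism of $I_2$-modules. Then
$M=\phi\circ\phi_0^{-1}$ commutes with the action of $I_2$ on $W[p]$. If the
$2\times2$ matrix $M$ were not scalar, the matrices commuting with it would
form the commutative ring $\F_p[M]$, contrary to Lemma~\ref{L:inertia}. So
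$\phi=\lambda\phi_0$ for some $\lambda\in\F_p^\times$, and $\phi$ raises the
Weil pairing to the power $\lambda^2$.
\end{proof}

\subsection{A lemma on inertia}\label{S:inertia}

\begin{proof}[Proof of Lemma~\ref{L:inertia}]
By the definition of $S_\sigma$, the map $\gamma_\sigma$ acts on the first
coordinate by
\[
 X\longmapsto\alpha_\sigma X+\beta_\sigma,\qquad
 \alpha_\sigma=\overline{(\sigma u/u)^2},\qquad
 \beta_\sigma=\overline{(\sigma r-r)/u^2}.
\]
Since $v(u)=1/3$, we have $u\notin\Q_2^{\un}$. The field $\Q_2^{\un}(u)$ has
value group $\frac13\Z$, so it does not contain~$r$. We can therefore choose
$\sigma,\tau\in I_2$ with
\[
 \sigma u\neq u,\qquad \tau u=u,\qquad \tau r\neq r.
\]
Then $\alpha_\sigma$ is a primitive cube root of unity and $\alpha_\tau=1$.

We claim that $\beta_\tau\neq0$. The only points of $C$ with $X=0$ are
$\pi_W(Q)=(0,0)$ and $\pi_W(-Q)=(0,1)$. As $\tau Q\neq\pm Q$ and $\pi_W$ is
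injective on $W[3]$, the first coordinate of $\pi_W(\tau Q)$ is non-zero.
That coordinate is $\beta_\tau$.

Finally, let $P\in W[p]$ be non-zero. By Lemma~\ref{L:reduction}(b), the
first coordinates of $\pi_W(\sigma\tau P)$ and $\pi_W(\tau\sigma P)$ differ
by $(\alpha_\sigma-1)\beta_\tau\neq0$. Hence
$\sigma\tau P\neq\tau\sigma P$.
\end{proof}

\end{document}
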